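\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Sk}{\mathcal{S}_\kappa}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\Argmin}{Arg\,min}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Dynamic viscoelastic membranes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74K15, 74D10, 74H20, 49J45, 35Q74}
\keywords{Dimension reduction, Kelvin-Voigt rheology, nonsimple materials, hyperbolic minimizing movements, measure-valued solutions}

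\begin{abstract}
Kru\v{z}\'ik and Voso recently obtained a dynamic membrane model from three-dimensional Kelvin-Voigt viscoelasticity by means of a scheme with two time-scales. We give a shorter proof of their theorem, with the same hypotheses and all of its conclusions. Bulk and membrane deformations are placed in one space, in which the thickness appears only through a linear constraint. A single stability lemma then identifies the second-order stress wherever the theorem requires it, and gives strong convergence of the second gradients in these limits. The averaged invertibility condition is omitted from the construction and verified afterwards. Only classical tools are used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the passage to zero thickness in the equations of motion of a Kelvin-Voigt solid at large strains. Let $\omega\subset\R^2$ be a bounded Lipschitz domain. Once the reference configuration $\Omega_\eps=\omega\times(-\eps/2,\eps/2)$ has been stretched to $\Omega=\Omega_1$, the deformation $y$ of a laterally clamped body obeys
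\begin{align}
&\rho\,\partial_{tt}y+DE_\eps(y)+D_2R_\eps(y,\partial_ty)=f_\eps\quad\text{in }(0,T)\times\Omega,\label{bulk}\\
&y(0)=y_\eps^\circ,\qquad \partial_ty(0)=v_\eps^\circ.\label{bulkIC}
\end{align}
Here $\rho$ is the mass density and $f_\eps$ is the load. The energy $E_\eps$ contains a second-gradient term and is singular under total compression. The dissipation $R_\eps$ is the squared $L^2$ norm of the rate of the Cauchy-Green tensor, and is thus frame-indifferent \cite{Antman}. Interpenetration is controlled by the averaged invertibility condition of {\sc Davoli, Kru\v{z}\'ik, Piovano, \& Stefanelli} \cite{DKPS}.

Static membrane models were derived variationally by {\sc Le Dret \& Raoult} \cite{LDR} and, in the presence of second gradients, by {\sc Bhattacharya \& James} \cite{BJ}. For quasistatic viscoelasticity of nonsimple materials, existence results are found in \cite{FK1,MR}, and reduced models in \cite{FK2,NR}. To include inertia, {\sc Bene\v{s}ov\'a, Kampschulte, \& Schwarzacher} \cite{BKS} devised a scheme with two time-scales, which was developed further in \cite{ABFS,BKK,CS}. The acceleration is replaced by a difference quotient of velocities with step $h$, giving the {\it time-delayed problem}. Read on consecutive intervals of length $h$, this is a list of parabolic equations, the {\it sequential problem}. Each of them is discretized by minimization with step $\tau$, giving the {\it incremental problem}.

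{\sc Kru\v{z}\'ik \& Voso} \cite{KV} found the membrane limit at each of these levels. Their result is the following one, whose precise form is given in Theorems \ref{T1}--\ref{T3}.

\medskip
\noindent{\bf Main Theorem} (\cite{KV}, informal). {\it Under {\rm(A0)--(A3)} below there is $T_0>0$, independent of $\eps$, $h$, and $\tau$, such that for $T\le T_0$ the following holds along subsequences.
\begin{enumerate}
\item[{\rm i)}] At fixed $\eps>0$ the scheme is solvable, and sending first $\tau$ and then $h$ to zero produces a weak solution of \eqref{bulk}--\eqref{bulkIC}.
\item[{\rm ii)}] When $\eps\to0$, the incremental, sequential, and time-delayed solutions tend to solutions $(y,b)$ of the respective membrane problems. In the last two cases $\nabla_\eps y_\eps\to(\nabla'y|b)$ uniformly in time and space.
\item[{\rm iii)}] When $h\to0$, the time-delayed membrane solutions tend to a measure-valued solution $(y,b,\nu)$ of
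\begin{equation}\label{membrane}
\begin{aligned}
\rho\,\partial_{tt}y+D_1E(y,b)+D_2R(y,\partial_ty,b,\partial_tb)&=f_0,\\
D_2E(y,b)+D_4R(y,\partial_ty,b,\partial_tb)&=0,
\end{aligned}
\end{equation}
where $\nu$ is generated by the second gradients. The limit satisfies $|y(t,x')-y(t,z')|\ge c_0|x'-z'|$ for all $t\in[0,T]$ and $x',z'\in\omega$.
\end{enumerate}}
\medskip

We know of no proof other than the one in \cite{KV}. Ours departs from it in three main respects.

First, we regard $y$, $b=\eps^{-1}\partial_3y$, and $d=\eps^{-2}\partial_{33}y$ as separate unknowns tied by linear constraints, in the spirit of \cite{KR}. The energy and the dissipation then do not depend on $\eps$, and the states of bounded energy of all thicknesses $\eps\in[0,1]$ form one compact metric space. On this space $y$ and the Cauchy-Green tensor determine the state. This observation is due to \cite{KV}, where $b$ is computed explicitly. We only need the injectivity, after which compactness in time is the Arzel\`a-Ascoli theorem. No separate membrane lemmas are required.

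Second, \cite{KV} identifies the second-order stress by Minty's trick separately for $\tau\to0$, $h\to0$, and $\eps\to0$, in the last case with an additional corrector which shows that $d$ vanishes in the limit. We replace these arguments by Lemma \ref{Stab}. The entry of the membrane stress conjugate to $d$ is zero, so the usual strong convergence argument for uniformly monotone operators works even when the dimension changes.

Third, \cite{KV} keeps the averaged invertibility constraint inactive by an induction that is interlaced with the construction and with the energy estimates. We run the scheme without the constraint and check at the end that all the minimizers satisfy it. They are then also the minimizers of the constrained problems.

Besides this, Korn's inequality with variable coefficients \cite{Neff,Pompe,MR} is replaced by the classical one, since inertia already controls the velocity in $L^2$. The limit $h\to0$ is taken once for the bulk and the membrane together, with no cut-off in time. The scheme, its energy estimates, and the use of the time-averaged velocity are taken from \cite{BKS,KV}, but no result of these papers is assumed.

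Section \ref{S2} presents the model and the scheme. Section \ref{S3} contains six lemmas, the notions of solutions, and the three theorems, which are proved in Sections \ref{S4}, \ref{S5}, and \ref{S6}. The classical results we quote are stated in the appendix.

\section{Model}\label{S2}

The setting is that of \cite[Section 2]{KV}, written in the scaled variables.

\subsection{Notation}
We write $x=(x',x_3)$, $\nabla'=(\partial_1|\partial_2)$, and $\nabla_\eps=(\nabla'|\eps^{-1}\partial_3)$. The lateral boundary of $\Omega$ is $P=\partial\omega\times(-1/2,1/2)$, and $H^1_0(\Omega)$ consists of the $H^1$ functions vanishing on $P$. Functions on $\omega$ are viewed as functions on $\Omega$ that do not depend on $x_3$. Target spaces are omitted, and tensors carry the Euclidean norm. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ stand for the norm and the scalar product of $L^2(\Omega)$, and $C_w$ for weakly continuous maps. The value of the constant $c$ may vary.

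\subsection{Scaled and membrane configurations}
We fix
\[
\textbf{(A0)}\qquad \rho,\,T,\,c_0>0,\qquad q>3,\qquad a>3q/(q-3),\qquad 0<\alpha<1-3/q.
\]
A {\it state} is a triple $u=(y,b,d)$ of $\R^3$-valued maps in
\[
X:=W^{2,q}(\Omega)\times W^{1,q}(\Omega)\times L^q(\Omega).
\]
We set $|u|_Y:=\|y\|_{C^{1,\alpha}(\bar\Omega)}+\|b\|_{C^{0,\alpha}(\bar\Omega)}$. By compact embedding, $u_n\wto u$ in $X$ implies $|u_n-u|_Y\to0$. Let
\begin{equation}\label{FG}
F(u):=(\nabla'y|b),\qquad
G(u):=\begin{pmatrix}(\nabla')^2y&\nabla'b\\(\nabla'b)^T&d\end{pmatrix},\qquad
C(u):=F(u)^TF(u).
\end{equation}
We abbreviate these by $F$, $G$, $C$, and indices of $u$ are passed on to all derived quantities. Thus $u_n=(y_n,b_n,d_n)$, $F_n=F(u_n)$, and so on. The components of any other $\phi\in X$ are called $\phi_1,\phi_2,\phi_3$.

Given a positive definite tensor $\mathcal C$ of elastic constants, put
\[
W(F):=\tfrac18\,\mathcal C(F^TF-\Id):(F^TF-\Id)+(\det F)^{-a}\quad\text{if }\det F>0,
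\]
and $W(F):=\infty$ otherwise. The energy and the dissipation are
\[
E(u):=\int_\Omega\Bigl(W(F)+\frac1q|G|^q\Bigr)\dd x,\qquad
R(u,\phi):=\|F^TF(\phi)+F(\phi)^TF\|^2.
\]
The thickness $\eps\in(0,1]$ enters only through the closed subspaces
\begin{align*}
V_\eps&:=\{\phi\in X:\ \partial_3\phi_1=\eps\phi_2,\ \partial_3\phi_2=\eps\phi_3,\ \phi_1|_P=0,\ F(\phi)|_P=0\},\\
V_0&:=\{\phi\in X:\ \partial_3\phi_1=\partial_3\phi_2=\phi_3=0,\ \phi_1|_P=0,\ F(\phi)|_P=0\}.
\end{align*}
With $\mathrm{id}_\eps(x):=(x',\eps x_3)$, we define for $\eps\in[0,1]$
\[
U_\eps:=(\mathrm{id}_\eps,e_3,0)+V_\eps,\qquad
A_\eps:=\{u\in U_\eps:\ \det F>0\text{ a.e.},\ \Lambda(y)\ge c_0\},
\]
where
\[
\Lambda(y):=\inf_{x'\ne z'}\frac1{|x'-z'|}\,\biggl|\int_{-1/2}^{1/2}\bigl(y(x',x_3)-y(z',x_3)\bigr)\dd x_3\biggr|.
\]
For $\eps>0$, a state in $U_\eps$ is determined by $y$, and $F=\nabla_\eps y$, $G=\nabla^2_\eps y$. Hence $A_\eps$, $E$, and $R$ are the admissible set and the functionals $E_\eps$, $R_\eps$ of the scaled bulk model in \cite{KV}. For $\eps=0$, a state is a pair $(y,b)$ of maps on $\omega$, and $A_0$, $E$, and $R$ are the admissible set and the functionals of the membrane model there.

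\subsubsection{Assumptions}
There are $c_1>c_0$, $c_2>0$, $v_0^\circ\in L^2(\omega)$, and $f_0\in C^0([0,T]\times\bar\omega)$ such that the data for $\eps>0$ satisfy
\begin{align*}
&\textbf{(A1)}\quad u^\circ_\eps\in A_\eps,\quad E(u_\eps^\circ)\le c_2|\omega|,\quad \Lambda(y^\circ_\eps)\ge c_1,\\
&\textbf{(A2)}\quad v^\circ_\eps\to v_0^\circ\ \text{ in }L^2(\Omega)\text{ as }\eps\to0,\\
&\textbf{(A3)}\quad f_\eps\to f_0\ \text{ in }C^0([0,T]\times\bar\Omega)\text{ as }\eps\to0.
\end{align*}
As in \cite{KV}, we only consider thicknesses so small that $\|v^\circ_\eps\|\le\|v^\circ_0\|+1$ and $\|f_\eps\|_\infty\le\|f_0\|_\infty+1$. Lemma \ref{Sub} below provides a sequence $\eps\to0$ and a state $u_0^\circ\in A_0$ with $|u^\circ_\eps-u^\circ_0|_Y\to0$. All limits $\eps\to0$ refer to this sequence or to a subsequence. The initial energies are
\[
\mathfrak E_\eps:=E(u^\circ_\eps)\quad(\eps>0),\qquad
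\mathfrak E_0:=\limsup_{\eps\to0}\mathfrak E_\eps\ge E(u_0^\circ).
\]

\subsection{Two-time-scale approximation scheme}\label{Scheme}
Let $\eps\ge0$, $h=T/N$, and $\tau=h/M$, with $N,M\in\mathbb N$. Put $I_l:=[(l-1)h,lh]$ and $t_{l,k}:=(l-1)h+k\tau$. For a time-dependent state starting from $u^\circ_\eps$ we always set
\begin{equation}\label{defm}
y(t):=y^\circ_\eps+tv_\eps^\circ\quad\text{for }t<0,\qquad
m(t):=\frac{y(t)-y(t-h)}h\quad\text{for }t\in[0,T].
\end{equation}
Thus $m$ is the time-averaged velocity and $m(0)=v^\circ_\eps$. The time-delayed problem results from \eqref{bulk}, or from \eqref{membrane} if $\eps=0$, by writing $\partial_tm$ in place of $\partial_{tt}y$. The sequential problem is the same equation posed successively on $I_1,\dots,I_N$, the initial state and $\partial_ty(\cdot-h)$ being supplied by the preceding interval.

The incremental problem on $I_l$ uses the same data. Let
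\begin{equation}\label{defp}
p:=\partial_ty(\cdot-h)+\frac h\rho f_\eps,\qquad
p^{l,k}:=\frac1\tau\int_{t_{l,k-1}}^{t_{l,k}}p\dd t.
\end{equation}
Starting from $u^{l,0}:=u((l-1)h)$, one seeks, for $k=1,\dots,M$,
\begin{equation}\label{incr}
u^{l,k}\in\Argmin_{z\in A_\eps}\mathcal J^{l,k}(z),
\end{equation}
where
\[
\mathcal J^{l,k}(z):=E(z)+\tau R(u^{l,k-1},w)+\frac{\tau\rho}{2h}\|w_1-p^{l,k}\|^2,
\qquad w:=\frac{z-u^{l,k-1}}\tau .
\]
We have absorbed the load into the square. Expanding it gives the functional of \cite{KV} up to an additive constant.

\section{Preliminaries and main results}\label{S3}

\subsection{Variational framework}\label{Frame}
Let $\sigma(G):=|G|^{q-2}G$. On the open set of all $u\in X$ with $\min_{\bar\Omega}\det F>0$, the energy is of class $C^1$ and
\[
\langle DE(u),\phi\rangle=(\sigma(G),G(\phi))+(DW(F),F(\phi)).
\]
Let $I$ be a compact interval. A {\it motion of thickness $\eps$} is a map $u\in C_w(I;X)$ with values in $U_\eps$ such that $y,C\in H^1(I;L^2(\Omega))$ and
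\[
\mathcal N(u):=\sup_{t\in I}E(u(t))+\int_I\bigl(\|\partial_ty\|^2+\|\partial_tC\|^2\bigr)\dd t<\infty .
\]
If $\eps>0$, we also require $\partial_ty\in L^2(I;H_0^1(\Omega))$. In this case $F\in H^1(I;L^2(\Omega))$ and $\partial_tC=F^T\partial_tF+\partial_tF^TF$. Every motion is continuous for $|\cdot|_Y$. By {\it uniform convergence} of time-dependent states we mean $\sup_t|u_n(t)-u(t)|_Y\to0$.

Along a motion, the derivative of $R$ with respect to the rate is $\phi\mapsto(4F\partial_tC,F(\phi))$. For $\eps=0$ this is a definition, as in \cite{KV}. The first-order stress is therefore
\[
S:=DW(F)+4F\,\partial_tC .
\]
Given a bounded measurable $u:I\to U_\eps$ and $Z,g\in L^2(I\times\Omega)$, we call $(u,Z,g)$ {\it balanced} if, for a.e.\ $t\in I$,
\begin{equation}\label{bal}
(\sigma(G),G(\phi))+(Z,F(\phi))=(g,\phi_1)\qquad\text{for all }\phi\in V_\eps .
\end{equation}
As $V_\eps$ is separable, this is equivalent to the time-integrated identity for all $\phi\in L^q(I;V_\eps)$.

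For $\eps>0$, the map $\phi\mapsto\phi_1$ embeds $V_\eps$ densely in $H_0^1(\Omega)$. To see this, truncate the cosine series in $x_3+1/2$ and approximate its coefficients, which lie in $H^1_0(\omega)$, by elements of $C_c^\infty(\omega)$. Likewise, $V_0$ is dense in $H^1_0(\omega)\times L^2(\omega)$, since it contains $C_c^\infty(\omega)\times C_c^\infty(\omega)\times\{0\}$.

\subsection{Auxiliary results}
For $\kappa>0$ let
\[
\Sk:=\Bigl\{u\in\textstyle\bigcup_{\eps\in[0,1]}U_\eps:\ E(u)\le\kappa\Bigr\}.
\]
The bound on the determinant in the next lemma is that of {\sc Healey \& Kr\"omer} \cite{HK}.

\begin{lemma}[Sublevel sets]\label{Sub}\leavevmode
\begin{enumerate}
\item[{\rm i)}] The set $\Sk$ is bounded in $X$ by a constant depending only on $\kappa,q,\omega$. There is $\mu>0$ with $\det F\ge\mu$ in $\bar\Omega$ for all $u\in\Sk$.
\item[{\rm ii)}] With the distance $|u-\tilde u|_Y$, the set $\Sk$ is a compact metric space. If $u_n\to u$ in $\Sk$, then
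\begin{equation}\label{orth}
(\sigma(G),G_n-G)\to0\qquad\text{and}\qquad E(u)\le\liminf_nE(u_n).
\end{equation}
If moreover $\eps_n\to\eps$ and $u_n\in U_{\eps_n}$, then $u\in U_\eps$, and the same holds with $A$ in place of $U$.
\item[{\rm iii)}] For each $\theta>0$ there is $\delta>0$ such that $u,\tilde u\in\Sk$ and $\|y-\tilde y\|+\|C-\tilde C\|\le\delta$ imply $|u-\tilde u|_Y\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ In $U_\eps$ one has $\partial_3F=\eps(\nabla'b|d)$, so $|\nabla F|\le|G|$. Since $F=\Id$ on $P$, Poincar\'e's inequality bounds $F$ in $W^{1,q}$. Since $\nabla y=(\nabla'y|\eps b)$ and $y=\mathrm{id}_\eps$ on $P$, the bound in $X$ follows.

In particular, $\det F$ is nonnegative and H\"older continuous with exponent $\gamma=1-3/q$ and a uniform constant $L$. For $x\in\bar\Omega$ and $r\le1$ we have $|B_r(x)\cap\Omega|\ge c_\Omega r^3$, whence $\kappa\ge c_\Omega r^3(\det F(x)+Lr^\gamma)^{-a}$. Thus
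\[
\det F(x)\ge(c_\Omega/\kappa)^{1/a}r^{3/a}-Lr^\gamma .
\]
By (A0), $3/a<\gamma$, so the right-hand side is positive for small $r$.

$(ii)$ The trace $y|_P$ determines $\eps$, and $\eps$ and $b$ determine $d$. Hence $|u-\tilde u|_Y$ is a distance. Given $u_n\in\Sk\cap U_{\eps_n}$, pass to a subsequence with $\eps_n\to\eps$ and $u_n\wto(y,b,d)$ in $X$. Set $u:=(y,b,d)$ if $\eps>0$ and $u:=(y,b,0)$ if $\eps=0$. Then $u\in U_\eps$ and $|u_n-u|_Y\to0$.

All entries of $G_n-G$ tend weakly to zero in $L^q$, except possibly the $(3,3)$ entry when $\eps=0$. In that case the $(3,3)$ entry of $\sigma(G)$ vanishes. This gives the first part of \eqref{orth}. The second part follows from the convexity inequality
\begin{equation}\label{convex}
\tfrac1q|\tilde G|^q\ge\tfrac1q|G|^q+\sigma(G):(\tilde G-G),
\end{equation}
because $W(F_n)\to W(F)$ uniformly by $(i)$. So $u\in\Sk$, and $\Sk$ is compact. The argument applies to every subsequence of a convergent sequence, which proves \eqref{orth} in general. Finally, $\Lambda\ge c_0$ is preserved by uniform convergence.

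$(iii)$ The map $u\mapsto(y,C)\in L^2\times L^2$ is continuous on the compact space $\Sk$. If it is injective, its inverse is uniformly continuous, which is the claim. So let $y=\tilde y$ and $C=\tilde C$. At each point, $\tilde FF^{-1}$ is orthogonal, has positive determinant, and fixes the independent vectors $\partial_1y$ and $\partial_2y$. It is therefore the identity, and $b=\tilde b$.
\end{proof}

The next proof passes to covariant components, as is customary for Korn's inequality in curvilinear coordinates \cite{Ciarlet3}.

\begin{lemma}[Korn's inequality at fixed thickness]\label{Korn}
Let $\eps>0$. There is $c$, depending on $\eps$ and $\kappa$, such that for all $u\in\Sk\cap U_\eps$ and $v\in H^1(\Omega)$
\[
\|v\|_{H^1}\le c\bigl(\|F^T\nabla_\eps v+(\nabla_\eps v)^TF\|+\|v\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $w:=F^Tv$ and $r:=2q/(q-2)\in(2,6)$. As $\nabla_\eps F=G$, the product rule and H\"older's inequality give $\|\nabla_\eps w-F^T\nabla_\eps v\|\le c\|v\|_{L^r}$. The matrices $F$ and $F^{-1}$ are uniformly bounded by Lemma \ref{Sub}.$(i)$. Applying Theorem \ref{AKorn} to $w$ in the variables of $\Omega_\eps$, we find
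\[
\|v\|_{H^1}\le c\bigl(\|\nabla_\eps w\|+\|v\|_{L^r}\bigr)
\le c\bigl(\|F^T\nabla_\eps v+(\nabla_\eps v)^TF\|+\|v\|_{L^r}\bigr).
\]
By Theorem \ref{ASimon}.$(i)$, $\|v\|_{L^r}\le\theta\|v\|_{H^1}+c_\theta\|v\|$. It remains to choose $\theta$ small.
\end{proof}

In the next three lemmas, {\it either $\eps_n=\eps$ for all $n$, or $\eps_n\to\eps=0$.}

\begin{lemma}[Compactness of motions]\label{Comp}
Let $u_n$ be motions of thickness $\eps_n$ with $\mathcal N(u_n)\le\kappa$. A subsequence converges uniformly to a motion $u$ of thickness $\eps$ with $\mathcal N(u)\le\kappa$, and
\[
\partial_ty_n\wto\partial_ty,\qquad\partial_tC_n\wto\partial_tC,\qquad S_n\wto S\qquad\text{in }L^2(I\times\Omega).
\]
If $\eps>0$, then also $\partial_ty_n\wto\partial_ty$ in $L^2(I;H_0^1(\Omega))$.
\end{lemma}

\begin{proof}
The maps $(y_n,C_n):I\to L^2\times L^2$ are uniformly $1/2$-H\"older continuous. By Lemma \ref{Sub}.$(iii)$, the maps $u_n:I\to\Sk$ are equicontinuous, and the Arzel\`a-Ascoli theorem gives a uniform limit $u:I\to\Sk\cap U_\eps$. It is bounded in $X$ and continuous for $|\cdot|_Y$, hence weakly continuous in $X$. The fields $y_n$, $F_n$, $C_n$, and $DW(F_n)$ converge uniformly. Together with the bound on $\mathcal N(u_n)$, this yields the three weak convergences, and $\mathcal N(u)\le\kappa$ follows by lower semicontinuity. If $\eps>0$, Lemma \ref{Korn} bounds $\partial_ty_n$ in $L^2(I;H^1_0(\Omega))$.
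\end{proof}

We approximate membrane states by the usual ansatz, affine in $x_3$ (see \cite{BJ}).

\begin{lemma}[Approximation]\label{Appr}
Each element of $V_\eps$ is a limit in $X$ of elements of $V_{\eps_n}$. Each element of $L^q(I;V_\eps)$ is a limit in $L^q(I;X)$ of elements of $L^q(I;V_{\eps_n})$. The same is true with $U$ in place of $V$.
\end{lemma}

\begin{proof}
Only the case $\eps_n\to0$ needs a proof. For $\phi\in V_0$, choose $\beta_n\in C_c^\infty(\omega)$ converging to $\phi_2$ in $W^{1,q}_0(\omega)$ so slowly that $\eps_n\|\beta_n\|_{W^{2,q}}\to0$. Then
\begin{equation}\label{lift}
V_{\eps_n}\ni(\phi_1+\eps_nx_3\beta_n,\ \beta_n,\ 0)\to\phi\quad\text{in }X.
\end{equation}
Consequently, the distance from $\phi\in L^q(I;V_0)$ to $L^q(I;V_{\eps_n})$ tends to zero if $\phi$ is a simple function. By density, the same holds for every $\phi$. For $U$, add $(\mathrm{id}_{\eps_n},e_3,0)\to(\mathrm{id}_0,e_3,0)$.
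\end{proof}

\begin{lemma}[Stability]\label{Stab}
Let $u_n:I\to\Sk\cap U_{\eps_n}$ converge uniformly to a motion $u$ of thickness $\eps$. Let $(u_n,Z_n,g_n)$ be balanced, with $Z_n\wto Z$ in $L^2(I\times\Omega)$.
\begin{enumerate}
\item[{\rm i)}] If $g_n\wto g$ in $L^2(I\times\Omega)$, then $G_n\to G$ in $L^q(I\times\Omega)$ and $(u,Z,g)$ is balanced.
\item[{\rm ii)}] If $\eps_n=\eps$ for all $n$ and $\int_I(g_n,y_n-y)\dd t\to0$, then $G_n\to G$ in $L^q(I\times\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Appr}, there are $z^n\in L^q(I;U_{\eps_n})$ with $z^n\to u$ in $L^q(I;X)$. In case $(ii)$ we take $z^n=u$. Test \eqref{bal} with $\phi^n:=u_n-z^n$. Both $\phi^n_1$ and $F(\phi^n)$ tend to zero in $L^2(I\times\Omega)$, so in either case
\[
\int_I(\sigma(G_n),G_n-G(z^n))\dd t=\int_I\bigl((g_n,\phi^n_1)-(Z_n,F(\phi^n))\bigr)\dd t\to0 .
\]
We may replace $G(z^n)$ by $G$ on the left, because $\sigma(G_n)$ is bounded in $L^{q'}(I\times\Omega)$. Also $\int_I(\sigma(G),G_n-G)\dd t\to0$, by \eqref{orth} and dominated convergence. Subtracting, we get
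\[
\int_I(\sigma(G_n)-\sigma(G),G_n-G)\dd t\to0 .
\]
This implies $G_n\to G$ in $L^q(I\times\Omega)$, since for any two tensors $A$, $B$
\begin{align*}
2(\sigma(A)-\sigma(B)):(A-B)&=(|A|^{q-2}+|B|^{q-2})|A-B|^2\\
&\quad+(|A|^{q-2}-|B|^{q-2})(|A|^2-|B|^2)\ \ge\ 2^{2-q}|A-B|^q .
\end{align*}
Hence $\sigma(G_n)\to\sigma(G)$ in $L^{q'}(I\times\Omega)$. In case $(i)$, approximate an arbitrary $\phi\in L^q(I;V_\eps)$ by Lemma \ref{Appr} and pass to the limit in the integrated form of \eqref{bal}.
\end{proof}

The last lemma is a form of the chain rule for convex functionals (see \cite{Brezis,MR}). Its proof shortens the one in \cite{KV}.

\begin{lemma}[Energy identity]\label{Chain}
Let $u$ be a motion of thickness $\eps>0$ such that $(u,S,g)$ is balanced. Then $y\in C^0(I;W^{2,q}(\Omega))$, the function $E(u(\cdot))$ is absolutely continuous, and
\begin{equation}\label{EId}
\frac{\mathrm d}{\mathrm dt}E(u)+2\|\partial_tC\|^2=(g,\partial_ty)\quad\text{a.e.\ in }I.
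\end{equation}
\end{lemma}

\begin{proof}
The function $e(t):=\frac1q\int_\Omega|G(t)|^q\dd x$ is bounded and lower semicontinuous. Consider the pairs $\zeta:=(y,F)\in H^1(I;L^2)$ and $\xi:=(g,-S)\in L^2(I;L^2)$. By \eqref{convex}, and by \eqref{bal} at time $s$ with $\phi=u(t)-u(s)$,
\begin{equation}\label{subdiff}
e(t)\ge e(s)+(\xi(s),\zeta(t)-\zeta(s))\qquad\text{for a.e.\ }s\text{ and all }t.
\end{equation}
Take $t=s\pm\delta$, divide by $\delta>0$, integrate against a nonnegative test function of $s$, and let $\delta\to0$. The two signs give opposite inequalities, so $e'=(\xi,\partial_t\zeta)$ in the sense of distributions. Thus $e$ agrees a.e.\ with an absolutely continuous function $\tilde e$, and $e\le\tilde e$ everywhere by lower semicontinuity. Conversely, averaging \eqref{subdiff} over $s$ in an interval $J\subset I$ containing $t$ gives
\[
e(t)\ge\frac1{|J|}\int_J\tilde e\dd s-\|\xi\|_{L^2(J;L^2)}\|\partial_t\zeta\|_{L^2(J;L^2)} .
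\]
The right-hand side tends to $\tilde e(t)$ as $|J|\to0$. Hence $e=\tilde e$ everywhere.

Now $t\mapsto G(t)$ is weakly continuous in $L^q$ and has continuous norm. By uniform convexity it is strongly continuous, and so $y\in C^0(I;W^{2,q})$. Since $F$ stays in a compact set of matrices with positive determinant, the ordinary chain rule applies to $\int_\Omega W(F)\dd x$. Adding its derivative $(DW(F),\partial_tF)$ to $e'=(g,\partial_ty)-(S,\partial_tF)$ and using $(4F\partial_tC,\partial_tF)=2\|\partial_tC\|^2$, we obtain \eqref{EId}.
\end{proof}

\subsection{Notions of solutions}
Each definition covers the bulk ($\eps>0$) and the membrane ($\eps=0$).

\begin{definition}[Solutions to the scheme]\label{DefScheme}
A {\it time-delayed solution} is a motion $u:[0,T]\to A_\eps$ such that $u(0)=u^\circ_\eps$ and $(u,S,f_\eps-\rho\,\partial_tm)$ is balanced. If $\eps>0$, we also require $y\in C^0([0,T];W^{2,q}(\Omega))$.

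A {\it sequential solution} is a family of motions $u^l:I_l\to A_\eps$, $l=1,\dots,N$, with the same regularity, which start from $u^\circ_\eps$, match at the nodes, and for which
\[
\Bigl(u^l,\ S^l,\ f_\eps-\frac\rho h\bigl(\partial_ty^l-\partial_ty^{l-1}(\cdot-h)\bigr)\Bigr)
\]
is balanced. Here $\partial_ty^0:=v_\eps^\circ$.

An {\it incremental solution attached to $u$} is a family $\{u^{l,k}\}$ satisfying \eqref{incr} for all $l$ and $k$, with the data of Subsection \ref{Scheme} taken from $u$.
\end{definition}

Since \eqref{bal} is pointwise in time, the sequential solutions are exactly the families of restrictions of time-delayed solutions to $I_1,\dots,I_N$.

\begin{definition}[Solutions to the continuous-time problem]\label{DefCont}
A {\it measure-valued solution} consists of a motion $u:[0,T]\to A_\eps$ with $u(0)=u^\circ_\eps$ and a Young measure $\nu$ on $(0,T)\times\Omega$, with barycenter $G$ and $\langle\nu,|\cdot|^q\rangle\in L^\infty(0,T;L^1(\Omega))$, that have the following two properties. First,
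\begin{equation}\label{MV}
\int_0^T\Bigl((\langle\nu,\sigma\rangle,G(\Psi))+(S,F(\Psi))-(f_\eps,\Psi_1)-\rho(\partial_ty,\partial_t\Psi_1)\Bigr)\dd t=\rho(v^\circ_\eps,\Psi_1(0))
\end{equation}
for all $\Psi\in L^1(0,T;V_\eps)$ with $F(\Psi)\in L^2((0,T)\times\Omega)$, $\Psi_1\in H^1(0,T;L^2(\Omega))$, and $\Psi_1(T)=0$. Second, for a.e.\ $t$,
\begin{multline}\label{MVE}
\int_\Omega\Bigl(W(F(t))+\frac1q\langle\nu_{t,x},|\cdot|^q\rangle\Bigr)\dd x+\frac\rho2\|\partial_ty(t)\|^2+2\int_0^t\|\partial_tC\|^2\dd s\\
\le\mathfrak E_\eps+\frac\rho2\|v^\circ_\eps\|^2+\int_0^t(f_\eps,\partial_ty)\dd s .
\end{multline}
If $\eps=0$, we require $\nu$ to be independent of $x_3$ and carried by the space $\mathcal G_0$ of tensors which have the block form in \eqref{FG} with zero $(3,3)$ entry. If $\nu=\delta_G$, we call $u$ a {\it weak solution}.
\end{definition}

\begin{remark}
These are solutions in the sense of \cite[Subsection 3.3]{KV}.
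\begin{enumerate}
\item[i)] For $\eps=0$, test functions of the forms $(\phi_1,0,0)$ and $(0,\phi_2,0)$ give the two equations in \eqref{membrane}. The space $\mathcal G_0$ is identified with the space of pairs $((\nabla')^2y,\nabla'b)$ used in \cite{KV}.
\item[ii)] In \cite{KV}, the sequential and time-delayed equations are tested with $L^2$ functions of time with values in $H^1_0(\Omega)$, or in $H_0^1(\omega)\times L^2(\omega)$ if $\eps=0$, and $DE(u)$ is extended by continuity. This formulation follows from ours. By \eqref{bal}, $DE(u)$ coincides on $V_\eps$ with $\phi\mapsto(g,\phi_1)-(4F\partial_tC,F(\phi))$, where $g=f_\eps-\rho\,\partial_tm$. This functional is continuous on the larger space, with a norm that is square integrable in time, and $V_\eps$ is dense there.
\item[iii)] The test functions in \eqref{MV} include those of \cite{KV}. For $\eps>0$, inequality \eqref{MVE} is not required there.
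\end{enumerate}
\end{remark}

\subsection{Main results}
We assume (A0)--(A3) throughout.

\begin{theorem}[The bulk scheme]\label{T1}
There is $T_0>0$, depending only on $\rho$, $q$, $\omega$, $c_1-c_0$, $c_2$, $\|v_0^\circ\|$, and $\|f_0\|_\infty$, with the following property. If $T\le T_0$, then for all $\eps>0$ and $h$ there is a time-delayed solution $u^h_\eps$, and hence a sequential solution. For every $\tau$ there is an incremental solution attached to $u^h_\eps$. Along a subsequence $\tau\to0$, its piecewise constant and piecewise affine interpolants converge uniformly to $u^h_\eps$ on each $I_l$.
\end{theorem}

From now on $T\le T_0$, and $u_\eps^h$ denotes the solution constructed in the proof of Theorem \ref{T1}.

\begin{theorem}[Membrane limit of the scheme]\label{T2}
There is a subsequence $\eps\to0$ along which the following holds for every $h$.
\begin{enumerate}
\item[{\rm i)}] The motions $u^h_\eps$ converge uniformly to a time-delayed solution $u_0^h$ of thickness $0$. In particular, $\nabla_\eps y^h_\eps\to(\nabla'y^h_0|b^h_0)$ in $C^0([0,T];C^{0,\alpha}(\bar\Omega))$, and the bulk sequential solutions converge to a membrane sequential solution whose concatenation is $u^h_0$. Moreover, $G_\eps^h\to G_0^h$ in $L^q((0,T)\times\Omega)$.
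\item[{\rm ii)}] Fix $\tau$, and let $\{u^{l,k}_\eps\}$ be any incremental solutions attached to $u^h_\eps$. Along a further subsequence, $u_\eps^{l,k}\wto(y^{l,k},b^{l,k},d^{l,k})$ in $X$ for all $l$ and $k$, and the states $u_0^{l,k}:=(y^{l,k},b^{l,k},0)$ form an incremental solution attached to $u^h_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Continuous-time limit]\label{T3}
Fix $\eps\ge0$. Along a subsequence $h\to0$, the motions $u^h_\eps$ converge uniformly to a motion $u_\eps$, and $G^h_\eps$ generates a Young measure $\nu$ such that $(u_\eps,\nu)$ is a measure-valued solution. If $\eps>0$, then $G^h_\eps\to G_\eps$ in $L^q((0,T)\times\Omega)$ and $u_\eps$ is a weak solution.
\end{theorem}

Item i) of the Main Theorem consists of Theorem \ref{T1} and of Theorem \ref{T3} for $\eps>0$. Item ii) is Theorem \ref{T2}. Item iii) is Theorem \ref{T3} for $\eps=0$, where the absence of interpenetration is the condition $u_0(t)\in A_0$. The strong convergence of the second gradients is not part of the statements in \cite{KV}.

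\section{Proof of Theorem \ref{T1}}\label{S4}

Fix $\eps>0$ and $h$, and assume $T\le1$. We call $u^{l,0},\dots,u^{l,M}$ a {\it free chain} if it satisfies \eqref{incr} with $U_\eps$ in place of $A_\eps$. The condition $\Lambda\ge c_0$ plays no role before Subsection \ref{S43}.

\subsection{The scheme without the constraint}\label{S41}
Suppose that a state $u^{l,0}\in U_\eps$ of finite energy and a function $p\in L^2(I_l\times\Omega)$ are given. For $l=1$ they come from the initial data.

$\bullet$ {\it Step 1: Free chains and their bounds.}
The functional $\mathcal J^{l,k}-E$ is nonnegative and continuous for $|\cdot|_Y$, and $\mathcal J^{l,k}(u^{l,k-1})<\infty$. By Lemma \ref{Sub}.$(ii)$, $\mathcal J^{l,k}$ attains its minimum on $U_\eps$. So free chains exist for every $\tau$.

Take any of them, and put $w^k:=(u^{l,k}-u^{l,k-1})/\tau$. Summing the inequalities $\mathcal J^{l,k}(u^{l,k})\le\mathcal J^{l,k}(u^{l,k-1})$ and using $\sum_k\tau\|p^{l,k}\|^2\le\int_{I_l}\|p\|^2\dd t$, we get for $n\le M$
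\begin{multline}\label{disc}
E(u^{l,n})+\sum_{k=1}^n\tau\Bigl(R(u^{l,k-1},w^k)+\frac\rho{2h}\|w^k_1-p^{l,k}\|^2\Bigr)\\
\le\kappa_l:=E(u^{l,0})+\frac\rho{2h}\int_{I_l}\|p\|^2\dd t .
\end{multline}
The triangle and Cauchy-Schwarz inequalities then give
\begin{equation}\label{disc2}
\sum_{k=1}^M\tau\|w_1^k\|^2\le\frac{8h\kappa_l}\rho,\qquad
\|y^{l,n}-y^{l,0}\|\le h\Bigl(\frac{8\kappa_l}\rho\Bigr)^{1/2}.
\end{equation}

$\bullet$ {\it Step 2: Euler-Lagrange equations.}
Let $\overline u_\tau$, $\underline u_\tau$, and $p_\tau$ take the values $u^{l,k}$, $u^{l,k-1}$, and $p^{l,k}$ on $(t_{l,k-1},t_{l,k}]$, with $\overline u_\tau=\underline u_\tau=u^{l,0}$ at $t_{l,0}$. Let $\hat u_\tau$ be the piecewise affine interpolant of the chain. By Lemma \ref{Sub}.$(i)$, $\mathcal J^{l,k}$ is differentiable at $u^{l,k}$, and its derivative vanishes on $V_\eps$. This says that $(\overline u_\tau,Z_\tau,g_\tau)$ is balanced, where
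\[
Z_\tau:=DW(\overline F_\tau)+4\underline F_\tau\bigl(\underline F_\tau^T\,\partial_t\hat F_\tau+\partial_t\hat F_\tau^T\,\underline F_\tau\bigr),\qquad
g_\tau:=\frac\rho h(p_\tau-\partial_t\hat y_\tau).
\]

$\bullet$ {\it Step 3: The limit $\tau\to0$.}
By \eqref{disc}, \eqref{disc2}, and Lemmas \ref{Sub} and \ref{Korn}, $\hat y_\tau$ is bounded in $L^\infty(I_l;W^{2,q})$ and $\partial_t\hat y_\tau$ is bounded in $L^2(I_l;H_0^1)$. Theorem \ref{ASimon}.$(ii)$ gives a subsequence with
\[
\hat y_\tau\to y\ \text{ in }C^0(I_l;C^{1,\alpha}(\bar\Omega)),\qquad
\partial_t\hat y_\tau\wto\partial_ty\ \text{ in }L^2(I_l;H^1_0(\Omega)).
\]
The states $\overline u_\tau(t)$ and $\underline u_\tau(t)$ are values of $\hat u_\tau$ at times within $\tau$ of $t$. Hence all three interpolants converge uniformly to $u:=(y,\eps^{-1}\partial_3y,\eps^{-2}\partial_{33}y)$. This map is continuous from $I_l$ to $\mathcal S_{\kappa_l}\cap U_\eps$ and has $\partial_ty\in L^2(I_l;H_0^1)$, so it is a motion. It starts from $u^{l,0}$.

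In $L^2(I_l\times\Omega)$ we have $Z_\tau\wto S$ and $p_\tau\to p$. By Lemma \ref{Stab}.$(i)$, the triple $(u,S,\frac\rho h(p-\partial_ty))$ is balanced, and by Lemma \ref{Chain}, $y\in C^0(I_l;W^{2,q})$.

\medskip
The state $u(lh)$ has finite energy, and \eqref{defp} defines $p\in L^2(I_{l+1}\times\Omega)$. We can thus repeat the three steps for $l=1,\dots,N$, along nested subsequences of $\tau$. Since $\frac\rho h(p-\partial_ty)=f_\eps-\rho\,\partial_tm$, the resulting motion $u=u^h_\eps$ on $[0,T]$ has all the properties of a time-delayed solution, except possibly $\Lambda(y(t))\ge c_0$.

\subsection{Estimates independent of $\eps$, $h$, and $\tau$}\label{S42}
In this subsection, constants depend only on $\rho$, $|\omega|$, $c_2$, $\|v_0^\circ\|$, and $\|f_0\|_\infty$. Set
\[
\mathcal H(t):=E(u(t))+\frac\rho{2h}\int_{t-h}^t\|\partial_ty\|^2\dd s+2\int_0^t\|\partial_tC\|^2\dd s .
\]
Since $\|\partial_ty\|^2-\|\partial_ty(\cdot-h)\|^2\le2h(\partial_tm,\partial_ty)$, identity \eqref{EId} gives $\mathcal H'\le(f_\eps,\partial_ty)$. Let $K:=\max_{[0,T]}\mathcal H$. Evaluating $\mathcal H$ at $h,2h,\dots,Nh$ and summing, we find $\int_0^T\|\partial_ty\|^2\dd t\le2TK/\rho$. Therefore $K\le\mathcal H(0)+c\sqrt K$, and so $K\le c$.

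By Jensen's inequality, $\|m(t)\|^2\le\frac1h\int_{t-h}^t\|\partial_ty\|^2\dd s$. We conclude that
\begin{equation}\label{unif}
\mathcal N(u^h_\eps)+\sup_{t\in[0,T]}\|m^h_\eps(t)\|\le c
\end{equation}
and, for all $t\in[0,T]$,
\begin{equation}\label{EI}
E(u^h_\eps(t))+\frac\rho2\|m^h_\eps(t)\|^2+2\int_0^t\|\partial_tC^h_\eps\|^2\dd s
\le\mathfrak E_\eps+\frac\rho2\|v^\circ_\eps\|^2+\int_0^t(f_\eps,\partial_ty^h_\eps)\dd s .
\end{equation}
Moreover, \eqref{defp} gives $\kappa_l\le2K+\frac h\rho\int_{I_l}\|f_\eps\|^2\dd t\le c$ for every $l$.

Let now $\tilde u$ be either a value $u(t)$ or a member of any free chain with data taken from $u$. We have $\|y(t)-y^\circ_\eps\|\le T(2K/\rho)^{1/2}$ and $h\le T$. Hence \eqref{disc} and \eqref{disc2} yield
\begin{equation}\label{close}
E(\tilde u)\le c,\qquad\|\tilde y-y_\eps^\circ\|\le cT .
\end{equation}

\subsection{Recovery of the averaged invertibility condition}\label{S43}
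By extension to a ball, $W^{2,q}(\Omega)$ embeds compactly into the space of Lipschitz functions on $\bar\Omega$. Theorem \ref{ASimon}.$(i)$, Lemma \ref{Sub}.$(i)$, and \eqref{close} thus give, for every $\theta>0$,
\[
\Lip(\tilde y-y^\circ_\eps)\le\theta\|\tilde y-y^\circ_\eps\|_{W^{2,q}}+c_\theta\|\tilde y-y^\circ_\eps\|\le c\,(\theta+c_\theta T).
\]
Choose first $\theta$ and then $T_0\le1$ so that the right-hand side is smaller than $c_1-c_0$ for $T\le T_0$. This choice involves only the quantities listed in Theorem \ref{T1}. By the triangle inequality,
\[
\Lambda(\tilde y)\ge\Lambda(y^\circ_\eps)-\Lip(\tilde y-y^\circ_\eps)>c_0,
\]
so that $\tilde u\in A_\eps$. Thus $u^h_\eps$ is a time-delayed solution, and the free chains form incremental solutions attached to it. This proves Theorem \ref{T1}.\qed

\medskip
We also record that {\it every incremental solution attached to $u^h_\eps$ consists of free chains.} Indeed, suppose that $u^{l,0},\dots,u^{l,k-1}$ is the beginning of a free chain. By the above, the minimum of $\mathcal J^{l,k}$ over $U_\eps$ is attained in $A_\eps$. So each minimizer over $A_\eps$ minimizes over $U_\eps$, and the claim follows by induction on $k$.

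\section{Proof of Theorem \ref{T2}}\label{S5}

\subsection{Time-delayed and sequential problems}\label{S51}
There are countably many values of $h$. By \eqref{unif} and a diagonal argument, one subsequence $\eps\to0$ gives the convergences of Lemma \ref{Comp} for all of them. Denote the limits by $u^h_0$. They start from $u_0^\circ$ and take values in $A_0$, by Lemma \ref{Sub}.$(ii)$. For fixed $h$, \eqref{defm} and (A2) give
\begin{equation}\label{past}
y^h_\eps\to y_0^h\ \text{ in }C^0([-h,T];L^2(\Omega)),\qquad
\partial_tm^h_\eps\wto\partial_tm^h_0\ \text{ in }L^2((0,T)\times\Omega).
\end{equation}
In view of (A3), Lemma \ref{Stab}.$(i)$ applies to the triples $(u_\eps^h,S_\eps^h,f_\eps-\rho\,\partial_tm_\eps^h)$. It shows that $u^h_0$ is a time-delayed solution and that $G^h_\eps\to G^h_0$ in $L^q$. Restricting to the intervals $I_l$ completes the proof of $(i)$.

By \eqref{past}, $m_\eps^h(t)\to m_0^h(t)$ in $L^2(\Omega)$ for every $t$. Together with \eqref{orth} and Lemma \ref{Comp}, this shows that \eqref{unif} and \eqref{EI} also hold for $\eps=0$.

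\subsection{Incremental problem}\label{S52}
By Subsection \ref{S43}, each $u_\eps^{l,k}$ with $k\ge1$ minimizes its functional $\mathcal J^{l,k}_\eps$ over all of $U_\eps$, and $E(u_\eps^{l,k})\le c$ for all $k\ge0$. Lemma \ref{Sub} gives a subsequence with the asserted weak limits, for which $u_0^{l,k}\in A_0$ and $|u^{l,k}_\eps-u^{l,k}_0|_Y\to0$. By $(i)$, $u_0^{l,0}=u^h_0((l-1)h)$.

Let $p_0^{l,k}$ and $\mathcal J_0^{l,k}$ be built from $u_0^h$, $f_0$, and $u_0^{l,k-1}$. The mean of $\partial_ty_\eps^h(\cdot-h)$ in \eqref{defp} is a difference quotient of $y^h_\eps$. So \eqref{past} and (A3) give $p^{l,k}_\eps\to p_0^{l,k}$ in $L^2(\Omega)$. Consequently,
\begin{equation}\label{lower}
(\mathcal J^{l,k}_\eps-E)(z^\eps)\to(\mathcal J_0^{l,k}-E)(z)\qquad\text{whenever }|z^\eps-z|_Y\to0 .
\end{equation}
Let $z\in A_0$ have finite energy. Lemma \ref{Appr} provides $z^\eps\in U_\eps$ with $z^\eps\to z$ in $X$, and $E(z^\eps)\to E(z)$ because $\min_{\bar\Omega}\det F(z)>0$. By \eqref{orth}, \eqref{lower}, and minimality,
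\[
\mathcal J_0^{l,k}(u^{l,k}_0)\le\liminf_{\eps\to0}\mathcal J^{l,k}_\eps(u^{l,k}_\eps)\le\lim_{\eps\to0}\mathcal J_\eps^{l,k}(z^\eps)=\mathcal J^{l,k}_0(z).
\]
Hence $u_0^{l,k}$ satisfies \eqref{incr}, which proves $(ii)$.\qed

\begin{remark}
The approximation \eqref{lift} does not change the average over $x_3$, so the states $z^\eps$ above lie in $A_\eps$ for small $\eps$. Thus \eqref{orth} and \eqref{lower} also give the $\Gamma$-convergence of the constrained incremental functionals established in \cite{KV}.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{S6}

We fix $\eps\ge0$ and drop this index from the solutions.

\subsection{Compactness and Young measure}
By \eqref{unif}, a subsequence of $u^h$ converges as in Lemma \ref{Comp} to a motion $u$. This motion starts from $u^\circ_\eps$ and takes values in $A_\eps$. For $t>h$, the function $m^h$ is a difference quotient of $y^h$, and $y^h\to y$ uniformly. Hence $m^h\to\partial_ty$ in the sense of distributions on $(0,T)\times\Omega$ and, by \eqref{unif},
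\begin{equation}\label{mweak}
m^h\wto\partial_ty\quad\text{in }L^2((0,T)\times\Omega).
\end{equation}

We apply Theorem \ref{AYoung} to $G^h$, viewed as a map from $(0,T)\times\omega$ to $\mathcal G_0$ if $\eps=0$. A further subsequence generates a Young measure $\nu$. Since $G^h\wto G$ in $L^q$, its barycenter is $G$. The fields $\sigma(G^h)$ are bounded in $L^\infty(0,T;L^{q'}(\Omega))$, hence equiintegrable, and therefore
\begin{equation}\label{sweak}
\sigma(G^h)\overset{*}{\wto}\langle\nu,\sigma\rangle\quad\text{in }L^\infty(0,T;L^{q'}(\Omega)).
\end{equation}

\subsection{Equation and energy inequality}
Let $\Psi$ be as in Definition \ref{DefCont}. Test \eqref{bal} with $\Psi(t)$ and integrate by parts in time. Since $m^h(0)=v^\circ_\eps$,
\[
\int_0^T\Bigl((\sigma(G^h),G(\Psi))+(S^h,F(\Psi))-(f_\eps,\Psi_1)-\rho(m^h,\partial_t\Psi_1)\Bigr)\dd t=\rho(v^\circ_\eps,\Psi_1(0)).
\]
By \eqref{mweak}, \eqref{sweak}, and $S^h\wto S$, the limit of this identity is \eqref{MV}.

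Next, integrate \eqref{EI} over an interval $J\subset(0,T)$ and let $h\to0$. The right-hand side and the term with $W(F^h)$ converge. The terms quadratic in $m^h$ and $\partial_tC^h$ are weakly lower semicontinuous, and Theorem \ref{AYoung}.$(ii)$ applies to the term with $|G^h|^q$. We obtain \eqref{MVE} integrated over $J$. As $J$ is arbitrary, \eqref{MVE} holds for a.e.\ $t$. In particular, $\langle\nu,|\cdot|^q\rangle\in L^\infty(0,T;L^1(\Omega))$, and $(u,\nu)$ is a measure-valued solution.

\subsection{Identification of the limit for $\eps>0$}
By \eqref{bal} and \eqref{unif}, $\partial_tm^h$ is bounded in $L^2(0,T;V_\eps')$ and $m^h$ is bounded in $L^\infty(0,T;L^2(\Omega))$. The space $L^2(\Omega)$ embeds compactly in $H^1_0(\Omega)'$, which embeds in $V_\eps'$ by the density noted in Subsection \ref{Frame}. By Theorem \ref{ASimon}.$(ii)$, the functions $m^h$ form a relatively compact set in $C^0([0,T];H_0^1(\Omega)')$.

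On the other hand, Lemma \ref{Comp} gives $\partial_ty^h-\partial_ty\wto0$ in $L^2(0,T;H^1_0(\Omega))$ and $y^h\to y$ uniformly. As $y^h(0)=y(0)$, it follows that
\[
\int_0^T(\partial_tm^h,y^h-y)\dd t=(m^h(T),y^h(T)-y(T))-\int_0^T(m^h,\partial_ty^h-\partial_ty)\dd t\to0 .
\]
Thus $\int_0^T(f_\eps-\rho\,\partial_tm^h,y^h-y)\dd t\to0$, and Lemma \ref{Stab}.$(ii)$ gives $G^h\to G$ in $L^q((0,T)\times\Omega)$. Hence $\nu=\delta_G$, and $u$ is a weak solution.\qed

\appendix
\section{Classical results}

\begin{theorem}[Korn's second inequality {\cite[Section 6.3]{Ciarlet1}}]\label{AKorn}
For each bounded Lipschitz domain $D\subset\R^3$ there is $c$ such that, for all $w\in H^1(D;\R^3)$,
\[
\|\nabla w\|_{L^2(D)}\le c\bigl(\|\nabla w+\nabla w^T\|_{L^2(D)}+\|w\|_{L^2(D)}\bigr).
\]
\end{theorem}

\begin{theorem}[Ehrling; Aubin-Lions-Simon \cite{Simon}]\label{ASimon}
Let $B_0\hookrightarrow B_1\hookrightarrow B_2$ be Banach spaces, the first embedding being compact.
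\begin{enumerate}
\item[{\rm i)}] For each $\theta>0$ there is $c_\theta$ with $\|v\|_{B_1}\le\theta\|v\|_{B_0}+c_\theta\|v\|_{B_2}$ for all $v\in B_0$.
\item[{\rm ii)}] Let $I$ be a compact interval. A bounded subset of $L^\infty(I;B_0)$ whose time derivatives are bounded in $L^2(I;B_2)$ is relatively compact in $C^0(I;B_1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Young measures {\cite{Ball}, \cite[Chapter 4]{Rindler}}]\label{AYoung}
Let $Q$ be a bounded open subset of a Euclidean space, $\mathcal G$ a finite-dimensional space, and $\{G_n\}$ a bounded sequence in $L^q(Q;\mathcal G)$. There are a subsequence and a weakly-$*$ measurable family $\nu=\{\nu_z\}_{z\in Q}$ of probability measures on $\mathcal G$, called the generated Young measure, such that for every continuous $\psi:\mathcal G\to\R$, with $\langle\nu_z,\psi\rangle:=\int_{\mathcal G}\psi\dd\nu_z$:
\begin{enumerate}
\item[{\rm i)}] if $\{\psi(G_n)\}$ is equiintegrable, then $\psi(G_n)\wto\langle\nu,\psi\rangle$ in $L^1(Q)$;
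\item[{\rm ii)}] if $\psi\ge0$ and $Q'\subset Q$ is measurable, then $\int_{Q'}\langle\nu,\psi\rangle\le\liminf_n\int_{Q'}\psi(G_n)$.
\end{enumerate}
If $G_n\to G$ in $L^q(Q;\mathcal G)$, then $\nu=\delta_G$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ABFS} S.~Almi, R.~Badal, M.~Friedrich, S.~Schwarzacher, Thermo-elastodynamics of nonlinearly viscous solids, arXiv:2409.01229.

\bibitem{Antman} S.~S.~Antman, Physically unacceptable viscous stresses, {\it Z. Angew. Math. Phys.} 49 (1998), 980--988.

\bibitem{Ball} J.~M.~Ball, A version of the fundamental theorem for Young measures, in {\it PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Phys. 344, Springer, 1989, 207--215.

\bibitem{BKK} B.~Bene\v{s}ov\'a, M.~Kampschulte, M.~Kru\v{z}\'ik, On the passage from nonlinear to linearized viscoelastodynamics, arXiv:2603.02988.

\bibitem{BKS} B.~Bene\v{s}ov\'a, M.~Kampschulte, S.~Schwarzacher, A variational approach to hyperbolic evolutions and fluid-structure interactions, {\it J. Eur. Math. Soc.} 26 (2024), 4615--4697.

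\bibitem{BJ} K.~Bhattacharya, R.~D.~James, A theory of thin films of martensitic materials with applications to microactuators, {\it J. Mech. Phys. Solids} 47 (1999), 531--576.

\bibitem{Brezis} H.~Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CS} A.~\v{C}e\v{s}\'ik, S.~Schwarzacher, Stability and convergence of in time approximations of hyperbolic elastodynamics via stepwise minimization, arXiv:2305.19880.

\bibitem{Ciarlet1} P.~G.~Ciarlet, {\it Mathematical Elasticity, Vol.~I: Three-Dimensional Elasticity}, North-Holland, 1988.

\bibitem{Ciarlet3} P.~G.~Ciarlet, {\it Mathematical Elasticity, Vol.~III: Theory of Shells}, North-Holland, 2000.

\bibitem{DKPS} E.~Davoli, M.~Kru\v{z}\'ik, P.~Piovano, U.~Stefanelli, Magnetoelastic thin films at large strains, {\it Contin. Mech. Thermodyn.} 33 (2021), 327--341.

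\bibitem{FK1} M.~Friedrich, M.~Kru\v{z}\'ik, On the passage from nonlinear to linearized viscoelasticity, {\it SIAM J. Math. Anal.} 50 (2018), 4426--4456.

\bibitem{FK2} M.~Friedrich, M.~Kru\v{z}\'ik, Derivation of von K\'arm\'an plate theory in the framework of three-dimensional viscoelasticity, {\it Arch. Ration. Mech. Anal.} 238 (2020), 489--540.

\bibitem{HK} T.~J.~Healey, S.~Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, {\it ESAIM Control Optim. Calc. Var.} 15 (2009), 863--871.

\bibitem{KR} C.~Kreisbeck, F.~Rindler, Thin-film limits of functionals on $\mathcal A$-free vector fields, {\it Indiana Univ. Math. J.} 64 (2015), 1383--1423.

\bibitem{KV} M.~Kru\v{z}\'ik, R.~Voso, Dynamic viscoelastic membranes, arXiv preprint, October 2026.

\bibitem{LDR} H.~Le Dret, A.~Raoult, The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity, {\it J. Math. Pures Appl.} 74 (1995), 549--578.

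\bibitem{MR} A.~Mielke, T.~Roub\'i\v{c}ek, Thermoviscoelasticity in Kelvin-Voigt rheology at large strains, {\it Arch. Ration. Mech. Anal.} 238 (2020), 1--45.

\bibitem{Neff} P.~Neff, On Korn's first inequality with non-constant coefficients, {\it Proc. Roy. Soc. Edinburgh Sect. A} 132 (2002), 221--243.

\bibitem{NR} S.~Neukamm, K.~Richter, Derivation of a bending model for rods from finite viscoelasticity, arXiv:2611.04584.

\bibitem{Pompe} W.~Pompe, Korn's first inequality with variable coefficients and its generalization, {\it Comment. Math. Univ. Carolin.} 44 (2003), 57--70.

\bibitem{Rindler} F.~Rindler, {\it Calculus of Variations}, Springer, 2018.

\bibitem{Simon} J.~Simon, Compact sets in the space $L^p(0,T;B)$, {\it Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\end{thebibliography}

\end{document}
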